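\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Legendre coordinates and the degeneration\\ of half-form corrected toric quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
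We give a short proof of a theorem of Kirwin, Mour\~ao and Nunes. When the K\"ahler polarizations of a compact toric manifold degenerate to the real toric polarization, the $L^2$-normalized half-form corrected monomials converge to delta distributions on the Bohr--Sommerfeld fibers, and these limits form a basis of the real quantization.

We compute the limit in the coordinates Legendre dual to the moment map. There the boundary of the polytope is at infinity and the half-form density is bounded. A single matrix inequality and dominated convergence then give the limit with its exact constant, and no boundary estimate is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Quantization in a real polarization with compact leaves produces states concentrated on the Bohr--Sommerfeld leaves \cite{Sn}. For a toric manifold the leaves collapse over the boundary of the moment polytope $P$, and one has to decide what the collapsed leaves contribute. In Hamilton's cohomological treatment \cite{Ha} they contribute nothing. Baier, Florentino, Mour\~ao and Nunes \cite{BFMN} worked instead with distributional sections and found one state for each lattice point of $P$. They also obtained these states as limits of $L^1$-normalized holomorphic sections along a ray $g_s=g_0+s\psi$ of symplectic potentials.

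Kirwin, Mour\~ao and Nunes \cite{KMN} included the half-form correction, which places the facets of $P$ at half-integral levels. Their main result has two parts. The corrected real quantization has a basis of delta distributions $\delta^m\otimes\sqrt{|dX|}$, $m\in P\cap\Z^n$ \cite[Theorem 4.7]{KMN}, and the corrected monomials $\hat\sigma^m_s$ satisfy
\[
\lim_{s\to\infty}\frac{\hat\sigma^m_s}{\|\hat\sigma^m_s\|}
=2^{n/2}\pi^{n/4}\,\delta^m\otimes\sqrt{|dX|}
\]
\cite[Theorem 4.15]{KMN}. This limit was later interpreted as evolution in imaginary time \cite{KMN2} and extended to mixed polarizations \cite{MNPW}; see also \cite{WY}. We reprove both parts (Theorems \ref{thm:real} and \ref{thm:limit}). The further results of \cite{KMN} on the BKS pairing are not discussed.

In \cite{KMN} the limit is computed on the polytope. Laplace's approximation is applied once to the norm and once to the pairing with a test section, and the half-form factor is treated separately. The amplitudes contain powers of $\det G_s$, where $G_s=\Hess g_s$. This determinant blows up on $\partial P$, so its growth has to be balanced against the vanishing of the monomials there.

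Our observation is that this difficulty comes from the choice of coordinates. The norm and the pairing are integrals against the same density, which in the coordinate $y=\nabla g_s(x)\in\R^n$ reads
\[
\sqrt{\det G_s}\;dx=\sqrt{\det G_s^{-1}}\;dy .
\]
The right side involves only $G_s^{-1}$, and $G_s^{-1}\le 1/(cs)$ everywhere, simply because $\Hess\psi\ge c>0$. Moreover, the exponent in these integrals is a convex function of $y$, so its behavior near the minimum controls the tails. Both asymptotic computations thus become one application of dominated convergence (Lemma \ref{lem:gauss}). The same inequality gives uniform convergence of the half-forms in two lines (Lemma \ref{lem:forms}).

Rescaling to a Gaussian is of course the idea behind Laplace's method, and the use of convexity to concentrate the monomials goes back to \cite{BFMN}. Gaussian profiles of toric monomials were found by Shiffman, Tate and Zelditch \cite{STZ} in the different limit of high tensor powers. To our knowledge, the use of the dual coordinates to remove the boundary from the present problem is new.

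For the real quantization we use the holonomy argument of \cite[Proposition 3.1]{BFMN}, in the global form given by Leung and Wang \cite[Theorem 1.1]{LW} for the uncorrected bundle. We only note that it applies to the corrected connection. It replaces the expansion in derivatives of delta functions along the toric divisors used in \cite{KMN}.

Sections \ref{sec:prelim} and \ref{sec:kahler} set up the problem, and the two theorems are proved in Section \ref{sec:real}. From \cite{KMN} we take only definitions. The other inputs are the standard facts on toric K\"ahler manifolds stated in Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The moment polytope}

Let $(X,\omega)$ be a compact symplectic toric manifold of dimension $2n$, with torus $\T^n=\R^n/2\pi\Z^n$, moment map $\mu$ and moment polytope
\[
P=\{x\in\R^n:\ \ell_j(x)=\nu_j\cdot x+\lambda_j\ge0,\ j=1,\dots,r\},
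\]
where the $\nu_j$ are the primitive inward normals. We assume that $[\omega/2\pi]-c_1(X)/2$ is integral and, as in \cite{KMN}, translate $P$ so that
\begin{equation}\label{half}
\lambda_j\in\tfrac12+\Z,\qquad j=1,\dots,r .
\end{equation}
Every lattice point of $P$ then lies in the interior $\check P$. Functions on $P$ will be regarded also as functions on $X$. The dense open set $\check X=\mu^{-1}(\check P)\cong\check P\times\T^n$ has action-angle coordinates $(x,\theta)$, in which the Liouville measure is $dx\,d\theta$.

Given a vertex $v$, number the facets so that $\ell_1,\dots,\ell_n$ vanish at $v$, and define angles $\theta_v$ by $\theta=\sum_{j\le n}\theta_v^j\nu_j$. The functions $\zeta_j=\sqrt{\ell_j}\,e^{i\theta_v^j}$, $j\le n$, extend to smooth coordinates on $U_v=\{\ell_j>0\text{ for }j>n\}$, and the sets $U_v$ cover $X$ (see \cite{DP}).

\subsection{Toric K\"ahler structures}

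A \emph{symplectic potential} is a function $g=\frac12\sum_j\ell_j\log\ell_j+\varphi$, with $\varphi\in C^\infty(P)$, such that $G=\Hess g$ is positive definite on $\check P$ and $(\prod_j\ell_j)\det G$ extends to a smooth positive function on $P$. By the work of Guillemin \cite{Gu} and Abreu \cite{Ab}, such a function has the following properties.
\begin{itemize}
\item[(a)] The metric $\gamma=dx\cdot G\,dx+d\theta\cdot G^{-1}d\theta$ extends to a smooth K\"ahler metric on $X$, and $G^{-1}$ extends smoothly to $P$.
\item[(b)] The map $x\mapsto y=\nabla g(x)$ is a diffeomorphism of $\check P$ onto $\R^n$. With $z=y+i\theta$, the map $w=e^z$ is a biholomorphism of $\check X$ onto $(\C^*)^n$.
\end{itemize}
The Legendre transform $h=x\cdot y-g$ satisfies $\partial h/\partial y=x$. We write $dZ=dz^1\wedge\dots\wedge dz^n$ and $dX=dx^1\wedge\dots\wedge dx^n$.

Fix a symplectic potential $g_0$ and a function $\psi\in C^\infty(P)$ whose Hessian $H$ is positive definite on $P$ (see Remark \ref{rem:convex} for a weaker hypothesis). For $s\ge0$ put
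\[
g_s=g_0+s\psi,\qquad G_s=G_0+sH .
\]
This is again a symplectic potential, because $\det G_s/\det G_0=\det(1+sG_0^{-1}H)$ is smooth and at least $1$ on $P$. Objects attached to $g_s$ carry the index $s$. Choose $c>0$ with $H\ge c$ on $P$. Then, as symmetric matrices,
\begin{equation}\label{key}
0<G_s^{-1}\le\frac1{cs}\qquad\text{on }\check P,\text{ for all }s>0 .
\end{equation}

\section{The corrected K\"ahler quantization}\label{sec:kahler}

The corrected prequantum bundle of \cite{KMN} is the hermitian line bundle $L\to X$ with unit frames $\one_0$ on $\check X$ and $\one_v$ on $U_v$, related by
\begin{equation}\label{frames}
\one_v=\exp\Big(-i\sum_{j\le n}\big(\lambda_j-\tfrac12\big)\theta_v^j\Big)\,\one_0 .
\end{equation}
We write $\tau=\tau_0\one_0$ on $\check X$ for a section $\tau$. The torus acts smoothly on all of $L$, fixing $\one_0$ and multiplying each $\one_v$ by a character. The corrected connection $\nabla^s$ is the smooth unitary connection on $L$ whose form in the frame $\one_0$ is
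\[
\Theta_s=-i\,x\cdot d\theta+\tfrac i2\Im\partial\log\det G_s ,
\]
where $\partial$ refers to the complex structure of $g_s$. The modulus of the half-form is carried by
\[
\kappa_s=(\det G_s)^{-1/4}\sqrt{|dZ_s|},
\]
the unit section of $\sqrt{|K_s|}$, where $K_s$ is the canonical bundle. (It is called $\mu_{I_s}$ in \cite{KMN}.) We view $\kappa_s$ and $\sqrt{|dX|}$ as operations on $n$-tuples $\xi$ of complex vector fields, with $\sqrt{|\beta|}(\xi)=|\beta(\xi)|^{1/2}$ for an $n$-form $\beta$.

\begin{definition}
Let $\mathcal B_s$ be the space of smooth sections of $L$ annihilated by $(\nabla^s)^{0,1}$. The corrected K\"ahler quantization is $\mathcal H_s=\mathcal B_s\otimes\kappa_s$, with
\[
\|\sigma\otimes\kappa_s\|^2=\|\sigma\|^2=\frac1{(2\pi)^n}\int_{\check X}|\sigma_0|^2\,dx\,d\theta .
\]
\end{definition}

The monomial basis is found by the usual toric computation (compare \cite[Theorem 3.6]{KMN}), which we include for completeness.

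\begin{proposition}\label{prop:basis}
The sections
\begin{equation}\label{monomial}
\sigma^m_s=w_s^m\,e^{-h_s}(\det G_s)^{1/4}\,\one_0,\qquad m\in P\cap\Z^n,
\end{equation}
form an orthogonal basis of $\mathcal B_s$.
\end{proposition}

\begin{proof}
We drop the index $s$. Since $\Theta^{0,1}=\bar\partial(h-\frac14\log\det G)$, the solutions on $\check X$ are the sections $f(w)e^{-h}(\det G)^{1/4}\one_0$ with $f$ holomorphic. They are therefore Laurent series in the $\sigma^m$, $m\in\Z^n$. If a solution is smooth on $X$, so is each term of its series, being a Fourier component for the torus action.

By the form of $g$, the function $m\cdot y-h$ differs from $\frac12\sum_j\ell_j(m)\log\ell_j$ by a smooth function on $P$. Using \eqref{frames} and the condition on $\det G$, we find that $\sigma^m$ is a smooth positive function on $U_v$ times
\[
\prod_{j\le n}\zeta_j^{\,\ell_j(m)-1/2}\ \one_v .
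\]
The exponents are integers, so $\sigma^m$ is smooth on $X$ exactly when $\ell_j(m)\ge\frac12$ for all $j$. By \eqref{half}, this means $m\in P$. Distinct weights are orthogonal.
\end{proof}

We put $\hat\sigma^m_s=\sigma^m_s\otimes\kappa_s\in\mathcal H_s$.

\section{The real toric polarization}\label{sec:real}

\subsection{Polarized distributions}

A distributional section of $L$ is a continuous linear functional on the smooth sections $\bar\tau$ of $\bar L$. An integrable section $\sigma$ defines one by $\sigma(\bar\tau)=(2\pi)^{-n}\int\sigma_0\bar\tau_0\,dx\,d\theta$. For $m\in P\cap\Z^n$, let $\delta^m=\delta(x-m)e^{im\cdot\theta}\one_0$, that is,
\[
\delta^m(\bar\tau)=\frac1{(2\pi)^n}\int_{\T^n}e^{im\cdot\theta}\,\bar\tau_0(m,\theta)\,d\theta .
\]

For $t\in\R^n$, let $T_t$ be the torus action on sections, so that $(T_t\tau)_0(x,\theta)=\tau_0(x,\theta+t)$, and let $\mathcal L_1,\dots,\mathcal L_n$ be its generators. Consider the smooth differential operators on $X$
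\[
\nabla^\R_j=\mathcal L_j-ix^j,\qquad j=1,\dots,n .
\]
In the frame $\one_0$ they read $\partial/\partial\theta^j-ix^j$. By \eqref{frames}, in the frame $\one_v$ the combination $\nu_j\cdot\nabla^\R$ reads $\partial/\partial\theta_v^j-i\ell_j+\frac i2$, for $j\le n$. These are the formulas that define the limit connection in \cite[Section 4.2]{KMN}.

\begin{definition}
Let $\mathcal B_\R$ be the space of distributional sections of $L$ annihilated by all the $\nabla^\R_j$. The corrected real quantization is $\mathcal H_\R=\mathcal B_\R\otimes\sqrt{|dX|}$.
\end{definition}

\begin{theorem}\label{thm:real}
The elements $\delta^m\otimes\sqrt{|dX|}$, $m\in P\cap\Z^n$, form a basis of $\mathcal H_\R$.
\end{theorem}

\begin{proof}
The $\delta^m$ lie in $\mathcal B_\R$ and have disjoint supports. Conversely, let $u\in\mathcal B_\R$. Then $\partial_{t^j}(e^{-it\cdot x}T_tu)=e^{-it\cdot x}T_t\nabla_j^\R u=0$, so $T_tu=e^{it\cdot x}u$ for all $t$. As $T_t$ is $2\pi\Z^n$-periodic,
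\[
(e^{2\pi ix^j}-1)\,u=0\quad\text{on all of }X,\qquad j=1,\dots,n .
\]
Hence $u$ is supported over $P\cap\Z^n$, a finite subset of $\check P$. The zeros of $e^{2\pi ix^j}-1$ are simple, so near $\mu^{-1}(m)$ we have $(x^j-m^j)u_0=0$, and therefore also $(\partial/\partial\theta^j-im^j)u_0=0$. Thus $e^{-im\cdot\theta}u_0$ is independent of $\theta$ and annihilated by every $x^j-m^j$, which makes it a multiple of $\delta(x-m)$.
\end{proof}

\subsection{The limit of the K\"ahler states}

Fix $m\in P\cap\Z^n$ and define
\[
D_s(x)=g_s(m)-g_s(x)-(m-x)\cdot\nabla g_s(x),\qquad
\Omega_s=\frac{dZ_s}{\det G_s}.
\]
The two factors of $\hat\sigma^m_s$ can then be written as
\begin{equation}\label{factors}
\sigma^m_s=e^{g_s(m)}e^{-D_s}(\det G_s)^{1/4}e^{im\cdot\theta}\,\one_0,
\qquad
\kappa_s=(\det G_s)^{1/4}\sqrt{|\Omega_s|}.
\end{equation}
We treat $\Omega_s$ and $D_s$ in turn, both by means of \eqref{key}.

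\begin{lemma}\label{lem:forms}
As $s\to\infty$, $\Omega_s\to dX$ uniformly on $\check X$, with respect to the smooth metric $\gamma_0$ on $X$.
\end{lemma}

\begin{proof}
Since $dz_s=G_s\,dx+i\,d\theta$, we have $\Omega_s=\bigwedge_j\big(dx^j+i(G_s^{-1}d\theta)^j\big)$. The forms $dx^j$ are bounded, and $G_0\le G_s$ gives
\[
\big|(G_s^{-1}d\theta)^j\big|^2_{\gamma_0}=(G_s^{-1}G_0G_s^{-1})_{jj}\le(G_s^{-1})_{jj}\le\frac1{cs}.
\]
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $k>0$, and let $F_s$ be uniformly bounded continuous functions on $\check P$ such that $F_s(x)\to a$ as $(s,x)\to(\infty,m)$. Then
\[
\lim_{s\to\infty}\int_{\check P}e^{-kD_s}F_s\sqrt{\det G_s}\;dx=\Big(\frac{2\pi}k\Big)^{n/2}a .
\]
\end{lemma}

\begin{proof}
By (b), we may change variables from $x\in\check P$ to $\eta\in\R^n$, where
\[
\nabla g_s(x)=\nabla g_s(m)+\sqrt s\,\eta .
\]
Write $x=x_s(\eta)$, $\phi_s=D_s(x_s)$ and $Q_s=sG_s(x_s)^{-1}$. From $dx=G_s^{-1}dy_s$ and $dD_s=(x-m)\cdot dy_s$ we get
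\[
\frac{\partial x_s}{\partial\eta}=\frac{Q_s}{\sqrt s},\qquad
\nabla\phi_s=\sqrt s\,(x_s-m),\qquad \Hess\phi_s=Q_s .
\]
In particular, $\phi_s$ is convex and vanishes at $0$ together with its gradient. The integral becomes
\begin{equation}\label{dual}
\int_{\R^n}e^{-k\phi_s}\,F_s(x_s)\sqrt{\det Q_s}\;d\eta .
\end{equation}

By \eqref{key}, $Q_s\le1/c$, and so $|x_s(\eta)-m|\le|\eta|/(c\sqrt s)$. Since $G_0$ is bounded near the interior point $m$, it follows that, locally uniformly in $\eta$,
\[
Q_s=\big(H+G_0/s\big)^{-1}(x_s)\to Q:=H(m)^{-1},
\qquad\text{and hence}\qquad \phi_s\to\tfrac12\,\eta\cdot Q\eta .
\]
There is therefore $b>0$ such that $\phi_s\ge b$ on the unit sphere for all large $s$. By convexity, $\phi_s\ge b(|\eta|-1)$ on $\R^n$. The integrand of \eqref{dual} is thus dominated by a constant times $e^{-kb|\eta|}$, and the integral tends to
\[
a\int_{\R^n}e^{-k\,\eta\cdot Q\eta/2}\sqrt{\det Q}\;d\eta=\Big(\frac{2\pi}k\Big)^{n/2}a .
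\]
\end{proof}

\begin{theorem}\label{thm:limit}
For each $m\in P\cap\Z^n$ we have $\|\sigma^m_s\|^2\sim\pi^{n/2}e^{2g_s(m)}$ as $s\to\infty$, and
\[
\lim_{s\to\infty}\frac{\hat\sigma^m_s}{\|\hat\sigma^m_s\|}
=2^{n/2}\pi^{n/4}\,\delta^m\otimes\sqrt{|dX|}.
\]
Precisely, for every continuous section $\tau$ of $L$ and every $n$-tuple $\xi$ of continuous complex vector fields on $X$,
\begin{equation}\label{meaning}
\lim_{s\to\infty}\frac{\sigma^m_s\big(\kappa_s(\xi)\,\bar\tau\big)}{\|\sigma^m_s\|}
=2^{n/2}\pi^{n/4}\,\delta^m\big(|dX(\xi)|^{1/2}\,\bar\tau\big).
\end{equation}
Also, $(\det G_s)^{1/4}\sigma^m_s/\|\sigma^m_s\|\to2^{n/2}\pi^{n/4}\delta^m$ as distributional sections of $L$.
\end{theorem}

\begin{proof}
By \eqref{factors},
\begin{align*}
e^{-2g_s(m)}\|\sigma^m_s\|^2&=\int_{\check P}e^{-2D_s}\sqrt{\det G_s}\;dx,\\
e^{-g_s(m)}\sigma^m_s\big(\kappa_s(\xi)\,\bar\tau\big)&=\int_{\check P}e^{-D_s}F_s\sqrt{\det G_s}\;dx,
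\end{align*}
where
\[
F_s(x)=\frac1{(2\pi)^n}\int_{\T^n}e^{im\cdot\theta}\,|\Omega_s(\xi)|^{1/2}\,\bar\tau_0(x,\theta)\,d\theta .
\]
By Lemma \ref{lem:forms}, $F_s$ converges uniformly to a bounded continuous function whose value at $m$ is $a=\delta^m(|dX(\xi)|^{1/2}\bar\tau)$. By Lemma \ref{lem:gauss}, the two integrals tend to $\pi^{n/2}$ and $(2\pi)^{n/2}a$. Dividing the second by the square root of the first gives \eqref{meaning}. For the last assertion, omit the factor $|\Omega_s(\xi)|^{1/2}$ from $F_s$.
\end{proof}

Together, Proposition \ref{prop:basis} and Theorems \ref{thm:real} and \ref{thm:limit} show that the orthonormal monomial basis of $\mathcal H_s$ converges to a basis of $\mathcal H_\R$. The real quantization defined by the limit connection is therefore the one obtained by degeneration. The following remarks are not needed for the proof; they compare our formulation with that of \cite{KMN}.

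\begin{remark}
In \eqref{meaning} the half-form is evaluated at the point of integration. The notation of \cite[Theorem 4.15]{KMN} could also be read as evaluating it at a fixed point $p\in\check X$. Lemma \ref{lem:gauss} covers this too. In $F_s$ one replaces $|\Omega_s(\xi)|^{1/2}$ by
\[
\big(\det G_s(p)/\det G_s(x)\big)^{1/4}\,|\Omega_s(\xi)(p)|^{1/2},
\]
which is bounded for $s\ge1$ by \eqref{key}. The limit is then
\[
2^{n/2}\pi^{n/4}\,\delta^m(\bar\tau)\,|dX(\xi)(p)|^{1/2}\,\big(\det H(p)/\det H(m)\big)^{1/4}.
\]
For $p$ on the fiber $\mu^{-1}(m)$, where the limit state is supported, the last factor is $1$ and we recover the formula of \cite{KMN} in this reading as well.
\end{remark}

\begin{remark}\label{rem:convex}
In \cite{KMN} the function $\psi$ is called strictly convex, and the computation divides by $\det H(m)$. Theorem \ref{thm:limit} holds for any smooth convex $\psi$ with $H(m)>0$. In that case \eqref{key} holds, for some $c$, on a closed ball $B\subset\check P$ of radius $\varepsilon$ about $m$, while $G_s^{-1}\le G_0^{-1}\le C$ on all of $\check P$ by (a). So $\Omega_s$ is uniformly bounded and tends to $dX$ uniformly over $B$, which is all that is required of $F_s$.

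In Lemma \ref{lem:gauss}, suppose first that $|\eta|<c\varepsilon\sqrt s$. The path $t\mapsto x_s(t\eta)$, $0\le t\le1$, has speed less than $\varepsilon$ while it is in $B$. It therefore stays in $B$, and the bounds on $Q_s$ and $x_s$ are unchanged. For all other $\eta$ we have $Q_s\le Cs\le C|\eta|^2/(c\varepsilon)^2$, which only multiplies the dominating function by a polynomial.
\end{remark}

\end{document}
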